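\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\chq}{\operatorname{ch}}

\title{Gelfand-Tsetlin modules: canonicity via multisegments}
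\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silverthorne and Webster proved that (1) every simple Gelfand-Tsetlin module over $\gl_n$ is canonical, with an algorithm for recognizing isomorphic canonical modules, (2) its multiplicities can be computed by a variant of Leclerc's algorithm, and (3) Verma modules have explicit bases of generalized eigenvectors for the Gelfand-Tsetlin subalgebra. We give a simpler proof, which treats all central characters at once. The first two statements are reduced to ordinary KLR algebras of type $A$ by comparing leading terms of operators on polynomials. The third follows from a triangularity property of the PBW basis.
\end{abstract}

\maketitle

\section{Introduction}

The centers of $U(\gl_1)\subset\dots\subset U(\gl_n)$ generate a commutative algebra $\Gamma$, and a module on which $\Gamma$ acts locally finitely is called a {\bf Gelfand-Tsetlin (GT) module}. The classical Gelfand-Tsetlin formulas describe such modules only as long as their denominators do not vanish. Early, Mazorchuk and Vishnyakova \cite{EMV} attached a {\bf canonical} simple module to every maximal ideal of $\Gamma$, and left open when two of these are isomorphic. Futorny, Grantcharov, Ramirez and Zadunaisky \cite{FGRZ} asked for bases of Verma modules adapted to $\Gamma$.

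The work \cite{KTWWY,WebGT,WebHowe} identified blocks of GT modules with modules over KLRW algebras. Building on it, Silverthorne and Webster proved the following theorem \cite{SW}.

\begin{itheorem}\label{thm:main}\hfill
\begin{enumerate}
\item Each simple GT module over $\gl_n$ is the canonical module of some maximal ideal of $\Gamma$. An explicit algorithm decides whether two maximal ideals have isomorphic canonical modules.
\item A modification of Leclerc's algorithm for the dual canonical basis computes the GT multiplicities of every simple GT module.
\item Each Verma module over $\gl_n$ has an explicit basis of generalized eigenvectors for $\Gamma$, indexed by semi-patterns.
\end{enumerate}
\end{itheorem}

Their proof uses completions, thick diagram calculus, standard modules for KLRW algebras and a positivity theorem for those algebras. Singular and non-integral blocks require further results from \cite{WebGT,WebHowe}. The proof below uses none of this. It makes no regularity or integrality assumption, and it gives (1) and (2) for all orthogonal Gelfand-Zetlin algebras. It rests on three observations:
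\begin{itemize}
\item A KLR algebra consists of the operators on polynomials whose coefficients satisfy a divisibility condition. Comparing it with another algebra of operators only requires looking at leading terms.
\item If each entry in the top row of a tableau is given a ``tail'' whose length records its rank among the values in that row, then the simple GT modules are found inside simple modules over an \emph{ordinary} KLR algebra of type $A$. There, canonical modules are told apart by counting decreasing subwords, and there are enough of them to exhaust the simple modules.
\item The algebra $\Gamma$ acts triangularly on the PBW basis of a Verma module.
\end{itemize}
Apart from the Gelfand-Tsetlin formulas and basic facts on nilHecke and KLR algebras, we quote two results, both about ordinary KLR algebras of type $A$. Part (1) uses Khovanov and Lauda's count of simple modules (Theorem \ref{thm:KL}). Part (2) also uses the identification of their characters with the dual canonical basis (Theorem \ref{thm:dcb}). This is a deep theorem, and it takes the place of the KLRW positivity theorem quoted in \cite{SW}. Part (3) uses neither.

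Several ingredients have precedents. The algebra $F$ of Lemma \ref{lem:morita} is Webster's flag order \cite{WebGT}; see also \cite{KTWWY,Wee}. Proposition \ref{prop:equiv} is a form of the known equivalence, as is the dictionary between tableaux and words, and only its proof is shortened here. Definition \ref{def:R} is modeled on the residue construction of Hecke algebras \cite{GKV}. Encoding a flag by lengthening a quiver is familiar from geometry \cite{KS}. The moves in Lemma \ref{lem:insert} appear in \cite{SW}. They are the relations of Reineke's monoid of generic extensions, and the insertion rule there is the generic extension map \cite{Rei,Dro}. A triangularity like that of Theorem \ref{thm:verma} was proved for finite-dimensional modules in \cite{MY}.

\section{Background}

\subsection{Gelfand-Tsetlin modules}\label{sec:GT}
Fix positive integers $v_1,\dots,v_n$ and let $\Omega=\{(i,j)\mid 1\le i\le n,\ 1\le j\le v_i\}$. The pair $(i,j)$ lies in {\bf row} $i$, and row $n$ is the top row. Put $\Lambda=\C[\la_p\mid p\in\Omega]$, $W=S_{v_1}\times\dots\times S_{v_n}$ and $\Gamma=\Lambda^W$. A {\bf tableau} is a point $a\in\C^\Omega$. We write $W_a$ for its stabilizer and $\gamma(a)$ for the maximal ideal of $\Gamma$ below it.

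For $p$ in row $i<n$, let $\delta_p^\pm$ be the automorphism $\la_p\mapsto\la_p\mp1$, and put
\[
x_p^\pm=\prod_{r\in\text{row }i\pm1}(\la_r-\la_p)\,\delta_p^\pm,\qquad
\Pi_p=\prod_{\substack{r\in\text{row }i\\ r\ne p}}(\la_r-\la_p),\qquad
X_i^\pm=\mp\sum_{p\in\text{row }i}\Pi_p^{-1}x_p^\pm .
\]
The {\bf orthogonal Gelfand-Zetlin algebra} $U$ is the algebra of operators on $\Gamma$ generated by $\Gamma$ and the $X_i^\pm$. When $v_i=i$, there is an isomorphism $U(\gl_n)\cong U$ with $e_{i,i+1}\mapsto X_i^+$ and $e_{i+1,i}\mapsto X_i^-$; see \cite[\S4]{Maz} and \cite[\S\S2.4, 3.2, 3.3]{EMV}, where the variables are the negatives of ours. It identifies the center of $U(\gl_k)$ with the symmetric polynomials in row $k$. Such a polynomial acts on a lowest weight vector of weight $\mu$ by its value at $(\mu_1,\mu_2+1,\dots,\mu_k+k-1)$.

For a GT module $M$, we write $M_\gamma$ for the generalized eigenspace at $\gamma$. Its dimension is the {\bf GT multiplicity}. The dual space $\Gamma^*$ is a right $U$-module. The submodule $\ev_\gamma U$ generated by evaluation at $\gamma$ is a GT module with a unique simple quotient, the {\bf canonical module} $N(\gamma)$ \cite[\S3.4]{EMV}.

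We therefore use right modules until Section \ref{sec:verma}. For $\gl_n$ nothing is lost, since the anti-automorphism $e_{ij}\mapsto e_{ji}$ fixes $\Gamma$ pointwise. (The left canonical modules of \cite{SW} are the restricted duals of the $N(\gamma)$. Simple modules will be seen to have finite multiplicities, so our results apply to them too.)

\subsection{KLR algebras}
Let $\Theta$ be a finite set of {\bf strands}, each with a {\bf label} $\ell(p)\in\Z$, and number the strands of each label. A {\bf word} is a total order on $\Theta$ respecting this numbering. We identify it with its sequence of labels, read from left to right. Let $P=\C[y_p\mid p\in\Theta]$. Let $S$ be the group of label-preserving permutations, with its Bruhat order, and let $D$ be the product of the differences $y_p-y_r$ over pairs of distinct strands with equal labels.

Given words $\Bi,\Bj$ and $u\in S$, picture a line joining each $p$ in $\Bi$ to $u^{-1}p$ in $\Bj$. A pair $p<r$ in $\Bi$ {\bf crosses} if $u^{-1}r<u^{-1}p$ in $\Bj$. Taking products over the crossing pairs $p<r$, put
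\[
D_u=\prod_{\ell(p)=\ell(r)}(y_p-y_r),\qquad Q_u=\prod_{\ell(p)=\ell(r)+1}(y_p-y_r).
\]

Let $H\subset S$ be a standard parabolic subgroup. We use the standard facts on the nilHecke algebra $\End_{P^H}(P)$ \cite{KK,Rou}. The ring $P$ is free of rank $|H|$ over $P^H$. The algebra $\End_{P^H}(P)$ is generated by $P$ and the divided differences $\partial_{pr}=(y_p-y_r)^{-1}(1-s_{pr})$ for transpositions $s_{pr}\in H$. It has a left $P$-basis of the form $\partial_u=\pm D_u^{-1}u+\sum_{v<u}f_vv$, for $u\in H$.

\begin{definition}\label{def:R}
Let $R^H(\Bi,\Bj)$ be the space of operators $\phi=\sum_{u\in H}f_uu$ such that $\phi(P)\subset P$ and $f_u\in Q_uP[D^{-1}]$ for all $u$. We say that $\phi$ has {\bf leading term} $u$ if $\phi=\pm(Q_u/D_u)u+\sum_{v<u}f_vv$.
\end{definition}

When two pictures are stacked, $Q_{uv}$ divides $Q_u\,u(Q_v)$. Hence $R^H=\bigoplus_{\Bi,\Bj}R^H(\Bi,\Bj)$ is an algebra, with an idempotent $e(\Bi)$ for each word. We write $R=R^S$.

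\begin{lemma}\label{lem:lead}\hfill
\begin{enumerate}
\item Suppose that $\phi\in R^H(\Bi,\Bj)$ and $\psi\in R^H(\Bj,\Bk)$ have leading terms $u$ and $v$, and that no pair crosses twice in the stacked picture. Then $\phi\psi$ has leading term $uv$.
\item A family in $R^H(\Bi,\Bj)$ with one element of leading term $u$ for each $u\in H$ is a left $P$-basis.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $Q_{uv}=Q_u\,u(Q_v)$ and $D_{uv}=\pm D_u\,u(D_v)$. The lengths of $u$ and $v$ add, so all other terms of the product lie below $uv$.

(2) Any $\phi=\sum f_uu\in R^H(\Bi,\Bj)$ lies in $\End_{P^H}(P)$. If $u$ is maximal with $f_u\neq0$, it follows that $D_uf_u\in P$. As $Q_u$ is coprime to $D$, we get $f_u\in (Q_u/D_u)P$. Subtract a multiple of the element with leading term $u$ and repeat. Independence follows from triangularity.
\end{proof}

To an interchange of two neighboring strands, attach $\partial_{pr}$ if their labels agree, and multiplication by $Q_1$ otherwise. By Lemma \ref{lem:lead}, products of these along reduced expressions realize every leading term, so together with $P$ they generate $R$. These are the operators by which the generators of the KLR algebra act in its faithful polynomial representation \cite[\S2.3]{KL}, \cite{Rou}; the choice of signs is immaterial in type $A$. So $R$ is the KLR algebra of type $A$.

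By a module over $R^H$, or over an idempotent truncation of it, we mean a right module on which the $y_p$ act locally nilpotently. As $R^H$ is finite over the central subring $P^H$, simple modules are finite-dimensional. The simple $R$-modules are the simple graded modules of the literature, with the grading forgotten.

A {\bf segment} is a sequence $[k,l]=(k,k-1,\dots,l)$, with {\bf top} $k$ and {\bf bottom} $l$. A {\bf multisegment} $\Bm$ is a multiset of segments whose letters together are the labels of $\Theta$. Its {\bf good word} $\Bi_\Bm$ lists the segments by increasing top, with longer segments first when the tops agree.

\begin{theorem}[{\cite[Th.~1.1 and \S3.2]{KL}}]\label{thm:KL}
The number of simple $R$-modules is the number of multisegments.
\end{theorem}

\subsection{Canonical modules}
The algebra $R$ acts on $\bigoplus_\Bj P$, and so on the right on its dual. Let $\ev_\Bi$ be evaluation at the origin on the summand $\Bi$. The module $\ev_\Bi R$ is killed by the positive degree part of $P^S$, so it is finite-dimensional. Choose a simple quotient $N(\Bi)$, and note that $N(\Bi)e(\Bi)\ne0$.

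A {\bf chain} in a word is a subword, not necessarily consecutive, which is a segment. The following lemma will be used three times.

\begin{lemma}\label{lem:chain}
Fix disjoint chains in $\Bi$, and let $\pi$ be the quotient map of $P$ which identifies the variables along each chain. If $\phi=\sum f_uu\in R(\Bi,\Bj)$, then $\pi\phi=\sum\pi(f_u)\,\pi u$, and $\pi(f_u)=0$ unless $u^{-1}$ carries each of the chains to a chain in $\Bj$.
\end{lemma}
\begin{proof}
No two variables with the same label are identified. So $\pi(D)\ne0$, and $\pi(f_u)$ is defined. If two successive strands of a chain cross, then $\pi(Q_u)=0$.
\end{proof}

For $k\ge l$, let $\rho_{kl}(\Bi)$ be the largest number of disjoint chains $[k,l]$ in $\Bi$. Let $\rho_{kl}(\Bm)$ be the number of segments of $\Bm$ containing both $k$ and $l$. By inclusion-exclusion, $\rho(\Bm)$ determines $\Bm$. Inequalities between the arrays $\rho$ are meant entrywise.

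\begin{lemma}\label{lem:rank}
If $\Bi$ is a shuffle of the segments of $\Bm$, then $\rho(\Bi)\ge\rho(\Bm)$. Equality holds if each segment lies entirely to the left of all segments with larger top.
\end{lemma}
\begin{proof}
The inequality is clear. In the second case, a chain $[k,l]$ starts in a segment with top at least $k$, so it also ends in one. The latter segment contains $k$ and $l$, and disjoint chains end in different segments.
\end{proof}

\begin{proposition}\label{prop:canon}
The modules $L(\Bm):=N(\Bi_\Bm)$ form a complete irredundant list of simple $R$-modules. For each word $\Bi$ there is a unique multisegment $\Bm(\Bi)$ with $\rho(\Bm(\Bi))=\rho(\Bi)$, and $N(\Bi)\cong L(\Bm(\Bi))$.
\end{proposition}
\begin{proof}
If $N(\Bi)e(\Bj)\ne0$, then $\ev_\Bi\phi\ne0$ for some $\phi\in R(\Bi,\Bj)$. Evaluation at the origin factors through every map $\pi$ in Lemma \ref{lem:chain}. Therefore
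\begin{equation}\label{eq:supp}
N(\Bi)e(\Bj)\neq0\quad\Longrightarrow\quad\rho(\Bj)\ge\rho(\Bi).
\end{equation}
Thus $N(\Bi)\cong N(\Bj)$ implies $\rho(\Bi)=\rho(\Bj)$. Since $\rho(\Bi_\Bm)=\rho(\Bm)$ by Lemma \ref{lem:rank}, the $L(\Bm)$ are pairwise non-isomorphic. By Theorem \ref{thm:KL} they are all the simple modules. So $N(\Bi)\cong L(\Bm)$ for some $\Bm$, and then $\rho(\Bi)=\rho(\Bm)$.
\end{proof}

\begin{lemma}\label{lem:insert}
The multisegment $\Bm(\Bi)$ is found by reading $\Bi$ from left to right. Append each letter $k$ to a segment with bottom $k+1$, choosing one with the largest top. If there is no such segment, start a new one.
\end{lemma}
\begin{proof}
Consider the following moves on consecutive letters, where $|k-l|>1$:
\begin{equation}\label{eq:moves}
(k,l)\leftrightarrow(l,k),\qquad (k,k-1,k)\leftrightarrow(k,k,k-1),\qquad (k,k+1,k)\leftrightarrow(k+1,k,k).
\end{equation}
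They preserve $\rho$. This is clear for the first. In the other two, chains on the left remain chains on the right. On the right the two letters $k$ are interchangeable, so we can arrange that a given family of disjoint chains does not use the one link that is missing on the left.

Modulo these moves, a letter $k$ commutes with a segment $[t,l]$ whenever $t\ge k$ and $l\ne k+1$. If $l>k+1$, use the first move. If $l\le k$, bring $k$ leftward past the letters below $k-1$, apply the second move if $l<k$, apply the third if $t>k$, and pass the remaining letters. In particular, segments with the same top commute.

Now write $k$ at the end of a good word and move it to the left. It stops when it meets a segment with bottom $k+1$, which it joins, or when it has passed all segments with top at least $k$. Reordering segments with equal tops gives a good word again. By induction, $\Bi$ is connected by moves to the good word of the stated multisegment.
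\end{proof}

\subsection{Characters of simple modules}
The character of a graded module $M$ is $\chq M=\sum_\Bj\dim_q(Me(\Bj))\,\Bj$. A Laurent polynomial is {\bf bar-invariant} if it is fixed by $q\mapsto q^{-1}$. If the distinct segments of $\Bm$ occur $\mu_1,\mu_2,\dots$ times, put
\begin{equation}\label{eq:standard}
\kappa_\Bm=\prod_s\prod_{t=1}^{\mu_s}\frac{q^t-q^{-t}}{q-q^{-1}},\qquad
\Delta_\Bm=q^{\sum_s\binom{\mu_s}{2}}\sum q^{A-2E}\,\Bj .
\end{equation}
The sum runs over all shuffles of the segments of $\Bi_\Bm$, and $\Bj$ is the resulting word. The numbers $A$ and $E$ count the pairs of letters reversed by the shuffle whose labels are adjacent and equal, respectively.

\begin{theorem}[\cite{KR,Lec,Rou,VV}]\label{thm:dcb}
Each $\Delta_\Bm$ is the character of a graded $R$-module with a simple head $L_\Bm$, and the $\chq L_\Bm$ form the dual canonical basis. The coefficients of $\chq L_\Bm$ are bar-invariant. Its lexicographically smallest word is $\Bi_\Bm$, with coefficient $\kappa_\Bm$. Finally,
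\[
\Delta_\Bm=\chq L_\Bm+\sum_{\Bi_{\Bm'}>\Bi_\Bm}\beta_{\Bm'}\chq L_{\Bm'},\qquad\beta_{\Bm'}\in q\Z[q].
\]
\end{theorem}

See \cite[Th.~7.2]{KR} and \cite[\S5]{Lec}, where the alphabet is ordered oppositely, and \cite[\S4.2]{BKM}. The two labelings of simple modules agree. Indeed, if $L_\Bm\cong L(\Bm')$, then $\Bi_{\Bm'}$ is a shuffle of $\Bm$ and $L(\Bm')e(\Bi_\Bm)\ne0$. Lemma \ref{lem:rank} and \eqref{eq:supp} then give $\rho(\Bm')=\rho(\Bm)$.

\section{Gelfand-Tsetlin modules}

\subsection{Equivalence to KLR}
We first remove the denominators from the operators $X_i^\pm$. Let $F$ be the algebra of operators on $\Lambda$ generated by $\End_\Gamma(\Lambda)$ and the $x_p^\pm$.

\begin{lemma}\label{lem:morita}
A basis of $\Lambda$ over $\Gamma$ identifies $F$ with the algebra of $|W|\times|W|$ matrices over $U$.
\end{lemma}
\begin{proof}
Let $f_t$ be the basis and $f_t^*\colon\Lambda\to\Gamma$ the dual basis. The matrix algebra is the span $F'$ of the operators $f_t\,u\,f_{t'}^*$ with $u\in U$. It is generated by $\End_\Gamma(\Lambda)$ and the $X_i^\pm f_t^*$.

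Fix $p$ in row $i<n$. The $\Gamma$-linear map $\theta(f)=\sum_{w\in W}w(f/\Pi_p)$ sends $\Lambda$ to $\Gamma$, because $\Pi_p$ divides the Vandermonde product. On $\Gamma$, the operator $\theta x_p^\pm$ is a nonzero multiple of $X_i^\pm$. Hence $F'\subset F$.

Conversely, $U$ contains $\sum_{r\in\text{row }i}g(\la_r)\Pi_r^{-1}x_r^\pm$ for every $g\in\C[z]$. To see this, write $g(z)=h(z)-h(z\mp1)$ and take the commutator of $X_i^\pm$ with $\sum_rh(\la_r)$. Now use $g(z)=\prod_{r\ne p}(\la_r-z)$, the product over row $i$, whose coefficients lie in $\Lambda$. The sum collapses to $x_p^\pm$, which on $\Gamma$ is therefore a $\Lambda$-linear combination of elements of $U$. Thus $x_p^\pm f_t^*\in F'$, and $x_p^\pm=\sum_t\delta_p^\pm(f_t)\,x_p^\pm f_t^*\in F'$.
\end{proof}

So $M\mapsto M^F=M^{\oplus|W|}$ is an equivalence from GT modules to $F$-modules on which $\Lambda$ acts locally finitely. The group $W\subset F$ permutes the generalized $\Lambda$-eigenspaces $M^F_a$, so
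\begin{equation}\label{eq:dim}
\dim M^F_a=|W_a|\dim M_{\gamma(a)} .
\end{equation}
The same functor takes $\Gamma^*$ to $\Lambda^*$. It takes $\ev_{\gamma(a)}U$ to $\ev_aF$, because $\ev_a$ is a nonzero row vector of multiples of $\ev_{\gamma(a)}$.

Let $G$ be the group of affine maps of $\C^\Omega$ generated by $W$ and the translations by the unit vectors $\epsilon_p$, for $p$ below the top row. Its stabilizers $G_a$ are finite. If $K$ is the fraction field of $\Lambda$, then $F\subset K\rtimes G$. Put $K(a,b)=\bigoplus_{gb=a}Kg$. Let $\cA$ be the category whose objects are tableaux, with $\cA(a,b)\subset K(a,b)$ spanned by the composites of the following:
\begin{itemize}
\item the local ring $\Lambda_a\subset K(a,a)$, and $w\in K(wb,b)$ for $w\in W$;
\item $\partial_{pr}\in K(a,a)$, for $p\ne r$ in the same row with $a_p=a_r$;
\item $x_p^\pm\in K(a,a\mp\epsilon_p)$.
\end{itemize}
An $\cA$-module is a family of spaces $M_a$ with an associative unital action $M_a\times\cA(a,b)\to M_b$, such that the maximal ideal of $\Lambda_a$ acts locally nilpotently on $M_a$.

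\begin{lemma}\label{lem:local}
Taking generalized eigenspaces is an equivalence from $\Lambda$-locally finite $F$-modules to $\cA$-modules.
\end{lemma}
\begin{proof}
If $\phi\in K(a,b)$ and $h\in\Lambda^{G_b}$, then
\begin{equation}\label{eq:ore}
\phi h=h'\phi,\qquad\text{where } h'\in\Lambda^{G_a}\text{ and } h'(a)=h(b).
\end{equation}
Here $h'=gh$ for any $g$ with $gb=a$. Let $M$ be a locally finite $F$-module. The $G_b$-invariants vanishing at $b$ have no other common zero, so \eqref{eq:ore} shows that $F\cap K(a,b)$ maps $M_a$ to $M_b$. Also $\Lambda_a$ acts on $M_a$. Thus the generators of $\cA$ act. Each element of $\Lambda_b$ has a $G_b$-invariant denominator not vanishing at $b$. In any relation between composites of generators, we can move all denominators to the left by \eqref{eq:ore} and clear them. This leaves a relation in $F$, so the original relation holds on $M$.

Conversely, for $x\in F$ let $x_{ab}$ be its component in $K(a,b)$. Then $(xx')_{ac}=\sum_bx_{ab}x'_{bc}$. We have $x_{ab}\in\cA(a,b)$, since this holds for the generators of $F$; note that $(\la_p-\la_r)^{-1}\in\Lambda_a$ if $a_p\ne a_r$. So an $\cA$-module gives an $F$-module $\bigoplus_aM_a$. The two constructions are inverse to each other on generators.
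\end{proof}

In particular, a simple module is supported on a single $G$-orbit. We fix an orbit $\cO$. This amounts to fixing the top row as a multiset, and the number of entries of each row in each class modulo $\Z$.

Number the classes that occur by $c=0,1,\dots$, and give an entry in row $i$ and class $c$ the label $i+c(n+v_n)$. (For an integral orbit, the label is just the row.) Order the entries of $a\in\cO$ by class, then by increasing value, then by decreasing row, and finally by their position in the row. Call $a$ {\bf sorted} if each row is in increasing order. All sorted tableaux in $\cO$ give $\Omega$ the same labels, and the order just defined is a word $\Bi(a)$ on $\Theta=\Omega$. The entries with a given row and value are consecutive in it; we call them a {\bf block}.

Strands of the top row are called {\bf red}, and the others {\bf black}. Let $H$ consist of the label-preserving permutations which preserve the values of the red strands. Let $B=\bigoplus R^H(\Bi,\Bj)$, summed over the distinct words $\Bi,\Bj$ of sorted tableaux in $\cO$.

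\begin{proposition}\label{prop:equiv}
There is an equivalence $M\mapsto M^B$ from GT modules supported on $\cO$ to $B$-modules. For sorted $a$, it satisfies $\dim M^Be(\Bi(a))=|W_a|\dim M_{\gamma(a)}$, and it takes $\ev_{\gamma(a)}U$ to $\ev_{\Bi(a)}B$.
\end{proposition}
\begin{proof}
Since $W$ acts by isomorphisms in $\cA$, we may restrict to sorted tableaux. This subcategory is generated by the $\Lambda_a$, the $\partial_{pr}$ within blocks, and those $x_p^\pm$ which join two sorted tableaux. Indeed, $wx_p^\pm w^{-1}=x_{wp}^\pm$, both ends of $x_p^\pm$ can be sorted by the same $w$, and $W_a$ is generated by the elements $s_{pr}=1-(\la_p-\la_r)\partial_{pr}$.

Use the coordinates $y=\la-a$ at $a$. Then $\Lambda_a$ becomes the local ring $P_0$ of $P$ at the origin, and an element $g$ with $gb=a$ becomes its linear part, which lies in $H$. The algebra $P_0R^H$ is a central localization of $R^H$ with the same modules. We claim that
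\begin{equation}\label{eq:full}
\cA(a,b)=P_0R^H(\Bi(a),\Bi(b)).
\end{equation}
Together with \eqref{eq:dim} and Lemma \ref{lem:local}, this proves the proposition; note that the $b$-component of $\ev_aF$ is $\ev_a\cA(a,b)$.

A strand $p$ in row $i+1$ precedes a strand $r$ of the same class in row $i$ exactly when $a_p\le a_r$. The factors of $x_p^\pm$ that vanish at $a$ correspond to the inequalities of this kind which hold at $a$ but fail at $a\mp\epsilon_p$. So $x_p^\pm$ is a unit of $P_0$ times $Q_1$. The $\partial_{pr}$ within blocks also lie in $R^H$. This proves the inclusion $\subset$ in \eqref{eq:full}.

For the reverse inclusion, by Lemma \ref{lem:lead}(2) it suffices to find in $\cA(a,b)$ an element of $R^H$ with any given leading term $u\in H$. Put $a_p^*=b_{u^{-1}p}$. Then $a^*_p-a_p$ is an integer, and it is zero for red $p$. We induct on $\sum_p|a_p^*-a_p|$, and then on the length of $u$, using Lemma \ref{lem:lead}(1) at each step.

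If two neighbors $p,r$ in a block of $a$ cross, multiply $\partial_{pr}$ by an element with leading term $s_{pr}u$. So assume that no two strands of a block cross.

Suppose that $a_p^*>a_p$ for some $p$, and take the last such $p$ in $\Bi(a)$. It is last in its block, so $a'=a+\epsilon_p$ is sorted, and $x_p^-$ gives $Q_1\in\cA(a,a')$. The pairs crossing in this step are the pairs $(p,r)$ in which $p$ overtakes $r$. Such an $r$ follows $p$ in $\Bi(a)$, so $a_r^*\le a'_r$, whereas $a_p^*\ge a'_p$. As $r$ lies in a different row and precedes $p$ in $\Bi(a')$, it follows that $u^{-1}r$ precedes $u^{-1}p$ in $\Bi(b)$. Thus no pair crosses twice when we multiply $Q_1$ by an element of $\cA(a',b)$ with leading term $u$, which exists by induction.

If $a_p^*<a_p$ for some $p$, argue symmetrically with the first such $p$ and $x_p^+$. Finally, if $a^*=a$, then $b=a$ and $u=1$.
\end{proof}

\subsection{Tails}
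For a red strand $p$, let $h(p)$ be the number of distinct values of the top row lying in $a_p-\Z_{>0}$. Adjoin $h(p)$ {\bf new} strands with labels $\ell(p)+h(p),\dots,\ell(p)+1$. Together with $p$ they form the {\bf tail} of $p$. For a word $\Bi$ on $\Omega$, let $\tilde\Bi$ be obtained by inserting these strands, in this order, immediately before each $p$. Since $h(p)<v_n$, labels from different classes are still never adjacent.

From now on, $R$ is the KLR algebra of the enlarged set of strands and $\tilde P$ is its polynomial ring, while $R^H$ and $P$ still refer to $\Omega$. Let $\pi\colon\tilde P\to P$ identify the variables along each tail with that of its red strand. We observe:
\begin{itemize}
\item[$(*)$] If disjoint chains in $\tilde\Bj$ spell the same multiset of segments as the tails, then they are the tails.
\end{itemize}
Indeed, the chains must use all red and new strands. In each class the last tail is a longest one, so its first strand starts a chain. This chain must descend to the red label, and can only do so along that tail. Remove it and repeat.

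\begin{lemma}\label{lem:tails}
For each $\phi\in R(\tilde\Bi,\tilde\Bj)$ there is a unique $\bar\phi\in R^H(\Bi,\Bj)$ with $\pi\phi=\bar\phi\pi$. The map $\phi\mapsto\bar\phi$ is surjective.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:chain} and $(*)$, only those $u$ which permute the tails contribute to $\pi\phi=\sum\pi(f_u)\pi u$. Restriction to $\Omega$ is a bijection $u\mapsto\bar u$ from these permutations to $H$, and $\pi u=\bar u\pi$. So $\bar\phi=\sum\pi(f_u)\bar u$ satisfies $\pi\phi=\bar\phi\pi$. As $\pi$ is onto, $\bar\phi$ is unique and preserves $P$.

Within a class, only tails of equal length can cross. Two crossing tails with $h$ new strands each contribute $h$ factors to $Q_u$ and $h+1$ factors to $D_u$. All of these map to the difference of the two red variables. New strands contribute nothing against black ones. Hence $\pi(Q_u)\in Q_{\bar u}P$, which gives $\bar\phi\in R^H(\Bi,\Bj)$, and
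\[
\pi(Q_u/D_u)=\pm Q_{\bar u}/D_{\bar u}.
\]
Restriction to $\Omega$ preserves the Bruhat order. So if $\phi$ has leading term $u$, then $\bar\phi$ has leading term $\bar u$. Surjectivity follows from Lemma \ref{lem:lead}(2).
\end{proof}

Let $e$ be the sum of the idempotents $e(\tilde\Bi)$ over the distinct words $\Bi$ of sorted tableaux in $\cO$. The lemma gives a surjective algebra homomorphism $eRe\to B$.

\subsection{Canonical modules}
Call a multisegment {\bf admissible} if none of its segments has a new label as its bottom. Equivalently, for each new label $k$, with $l$ the red label of its class, $\rho_{kl}(\Bm)$ is the total number of strands labeled $k$. In an admissible multisegment, the parts of the segments at or above the red labels spell the same multiset as the tails.

\begin{theorem}\label{thm:simples}
The simple $B$-modules are the $L(\Bm)e$ for admissible $\Bm$, and these are pairwise non-isomorphic. For sorted $a\in\cO$, the canonical module $N(\gamma(a))$ corresponds to $\Bm=\Bm(\tilde\Bi(a))$. Every admissible $\Bm$ has this form.
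\end{theorem}
\begin{proof}
The nonzero $L(\Bm)e$ form a complete irredundant list of simple $eRe$-modules, as for any idempotent truncation. So each simple $B$-module is $L(\Bm)e$ for a unique $\Bm$. We show that $\Bm$ is admissible. Since $L(\Bm)$ is simple and $L(\Bm)e(\Bi_\Bm)\ne0$, some product $\phi\phi'$ with $\phi\in R(\tilde\Bi,\Bi_\Bm)$ and $\phi'\in R(\Bi_\Bm,\tilde\Bj)$ acts nontrivially on $L(\Bm)e$. Its image in $B$ is nonzero, so $\pi\phi\ne0$. By Lemma \ref{lem:chain}, the word $\Bi_\Bm$ contains disjoint chains spelling the tails. As $\rho(\Bi_\Bm)=\rho(\Bm)$, this means that $\Bm$ is admissible.

Next, composition with $\pi$ identifies $\ev_{\Bi(a)}B$ with $\ev_{\tilde\Bi(a)}Re$, by Lemma \ref{lem:tails}. This module has the nonzero simple quotient $N(\tilde\Bi(a))e$. By Propositions \ref{prop:canon} and \ref{prop:equiv}, the module $N(\gamma(a))$ therefore corresponds to $L(\Bm(\tilde\Bi(a)))e$.

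Finally, let $\Bm$ be admissible. In each class choose a number $z$ which is at most every top row value of that class. Let each segment contribute one entry to every row it meets, all with the same value:
\begin{itemize}
\item $z-n+k$, if the segment starts in row $k<n$;
\item $a_p$, if it starts with a copy of the tail of the red strand $p$.
\end{itemize}
After sorting we obtain a tableau $a\in\cO$. Within a class, segments with larger tops have received larger values. So $\tilde\Bi(a)$ is a shuffle of $\Bm$ as in the equality case of Lemma \ref{lem:rank}, and $\Bm(\tilde\Bi(a))=\Bm$.
\end{proof}

We can state the outcome without mentioning tails. Given a tableau, sort it and read its entries in the order $\Bi(a)$. Each entry of the top row starts a list, {\bf tagged} with its value. An entry of row $k<n$ is appended to a list of its class which ends in row $k+1$. We choose such a list starting in the highest possible row and, if that is the top row, with the largest tag. If there is no such list, the entry starts a new one. The {\bf output} is the multiset of lists, remembering only the class, the first and last rows, and the tag.

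\begin{corollary}[Theorem \ref{thm:main}(1)]
Every simple GT module over $U$ is canonical, and $N(\gamma(a))\cong N(\gamma(b))$ if and only if $a$ and $b$ have the same output.
\end{corollary}
\begin{proof}
The output determines the orbit. Within an orbit, the procedure is that of Lemma \ref{lem:insert} for $\tilde\Bi(a)$, with each tail recorded by a tag. Apply Theorem \ref{thm:simples}.
\end{proof}

\begin{remark}
In \cite{SW} the criterion is that $\Bi(a)$ and $\Bi(b)$ be connected by moves \eqref{eq:moves} in which the repeated letter is black. This version also follows. Such moves lift to words with tails, since black letters commute with new ones. Conversely, run the proof of Lemma \ref{lem:insert} on $\Bi(a)$, letting each red letter start a segment and never reordering those segments. Only such moves are used. The final word depends only on the output, since among segments with equal tags the later ones are always at least as long.
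\end{remark}

\subsection{Computation of multiplicities}
Let $T$ be the linear map which sends each word of the form $\tilde\Bi$ to $\Bi$, and all other words to zero. For admissible $\Bm$, the word $\Bi_\Bm$ has this form. We call $T\Bi_\Bm$ the {\bf red-good word} of $\Bm$.

The expression $T\Delta_\Bm$ can be computed without tails. In the sum \eqref{eq:standard}, delete the new letters from the segments, and keep only the shuffles in which red letters with the same label and different values stay in order. Indeed, by $(*)$, a shuffle of the form $\tilde\Bj$ permutes the tails as wholes. Two crossing tails of equal length and class contribute $2h-2(h+1)=-2$ to the exponent, just as their red letters alone would.

List the admissible multisegments as $\Bm_1,\Bm_2,\dots$, in decreasing lexicographic order of their good words, and put $\chi_k=T\chq L_{\Bm_k}$. Suppose that $\chi_1,\dots,\chi_{k-1}$ are known. Start with $\chi=T\Delta_{\Bm_k}$, and for $s=k-1,\dots,1$ in turn:
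\begin{enumerate}
\item let $\alpha$ be the coefficient of the red-good word of $\Bm_s$ in $\chi$;
\item find the unique $\beta\in q\Z[q]$ for which $\alpha-\kappa_{\Bm_s}\beta$ is bar-invariant;
\item replace $\chi$ by $\chi-\beta\chi_s$.
\end{enumerate}
This is Leclerc's algorithm \cite[\S5.5]{Lec}, restricted to fewer words. When the top row has distinct integer entries, it is the modification given in \cite{SW}.

\begin{theorem}[Theorem \ref{thm:main}(2)]
The algorithm ends with $\chi=\chi_k$. For sorted $a\in\cO$, the multiplicity at $\gamma(a)$ of the simple GT module indexed by $\Bm_k$ is the coefficient of $\Bi(a)$ in $\chi_k$, evaluated at $q=1$ and divided by $|W_a|$.
\end{theorem}
\begin{proof}
If $L_{\Bm'}$ occurs in $\Delta_{\Bm_k}$, then $\Bi_{\Bm'}$ is a shuffle of $\Bm_k$. So $\rho(\Bm')\ge\rho(\Bm_k)$, and $\Bm'$ is admissible. By Theorem \ref{thm:dcb}, we get $T\Delta_{\Bm_k}=\chi_k+\sum_{s<k}\beta_s\chi_s$ with $\beta_s\in q\Z[q]$.

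Suppose that $\chi=\chi_k+\sum_{t\le s}\beta_t\chi_t$ at the start of step $s$. The red-good word of $\Bm_s$ does not occur in $\chi_t$ for $t<s$, so $\alpha-\kappa_{\Bm_s}\beta_s$ is bar-invariant. This determines $\beta_s$, because $\kappa_{\Bm_s}$ is bar-invariant and no nonzero element of $q\Z[q]$ is. So step $s$ removes exactly the term $\beta_s\chi_s$. The formula for the multiplicities follows from Proposition \ref{prop:equiv} and Theorem \ref{thm:simples}.
\end{proof}

\subsection{Verma modules}\label{sec:verma}
This section uses only the action of central elements on lowest weight vectors, recalled in Section \ref{sec:GT}. For any $\mu\in\C^n$, let $M(\mu)$ be the left Verma module over $\gl_n$ generated by a lowest weight vector $m$ of weight $\mu$. The highest weight case follows by the automorphism $e_{ij}\mapsto-e_{ji}$, which preserves $\Gamma$.

A {\bf semi-pattern} is a tableau $a$ with $a_{nj}=\mu_j+j-1$ and $d_{ij}:=a_{ij}-a_{i+1,j}\in\Z_{\ge0}$ for $1\le j\le i<n$. Put
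\[
m_a=E_1E_2\cdots E_{n-1}m,\qquad E_i=\prod_{j=1}^{i}e_{j,i+1}^{\,d_{ij}} .
\]
These vectors form a PBW basis of $M(\mu)$. Order the semi-patterns lexicographically by $(d_{n-1,1},\dots,d_{n-1,n-1},d_{n-2,1},\dots,d_{11})$.

\begin{theorem}[Theorem \ref{thm:main}(3)]\label{thm:verma}
The projections of the vectors $m_a$ to the generalized eigenspaces $M(\mu)_{\gamma(a)}$ form a basis of $M(\mu)$.
\end{theorem}
\begin{proof}
We claim that for all $z\in\Gamma$,
\begin{equation}\label{eq:tri}
z\,m_a\in z(a)\,m_a+\operatorname{span}\{m_b\mid b<a\}.
\end{equation}
This is clear for $z$ in the center of $U(\gl_n)$. For $d\in\Z_{\ge0}^{n-1}$, let $m^d=\prod_je_{jn}^{d_j}m$. If $i<j<n$, then $e_{ji}m^d=d_i\,m^{d-\epsilon_i+\epsilon_j}$, and the new exponent is lexicographically smaller. So the vectors $m^{d'}$ with $d'\le d$ generate an increasing filtration of $M(\mu)$ by $\gl_{n-1}$-submodules. By the PBW theorem, the subquotient at $d$ is the Verma module generated by $m^d$, of lowest weight $(\mu_j+d_j)_{j<n}$. The claim follows by induction on $n$.

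Each Cartan weight space is finite-dimensional and stable under $\Gamma$. On it, the projection to $M(\mu)_{\gamma(a)}$ is the action of some $z\in\Gamma$ with $z(a)=1$. By \eqref{eq:tri}, the projection of $m_a$ is $m_a$ plus a combination of smaller $m_b$. So these projections form a basis.
\end{proof}

The projections are explicit. The eigenvalues of $\Gamma$ on a weight space are listed by \eqref{eq:tri}, so the element $z$ can be written down by polynomial interpolation.

\section{Low rank computations}

\subsection{The case of $\gl_2$}
For an integral orbit whose top row has distinct entries, the red-good words are $221>212>122$. The corresponding $T\Delta_\Bm$ are
\[
221,\qquad 212+q\cdot221,\qquad 122+q\cdot212+q^2\cdot221 .
\]
The algorithm returns $221$, $212$ and $122$. These describe two Verma modules and, in the middle, the finite-dimensional module.

If the two top entries coincide, there are no new strands and only two multisegments. The algorithm gives $212+(q+q^{-1})221$ and $212+(q+q^{-1})122$. No tableau has the word $212$, and $|W_a|=2$. We obtain the two Verma modules, with all multiplicities equal to $1$.

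\subsection{The case of $\gl_3$}
For a regular integral orbit the tails are $3$, $43$ and $543$. A tableau with word $333221$ gives the lists $(3)$, $(3,2)$, $(3,2,1)$, in order of increasing tag. So its canonical module has red-good word $332321$. Here
\[
T\Delta_\Bm=332321+333212+(q+q^{-1})\,333221
\]
is already bar-invariant. The multiplicities at tableaux with trivial stabilizer are thus $1$, $1$ and $2$. This agrees with the column $L_{32}$ of the table for $\gl_3$ in \cite{SW}.

\end{document}
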